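\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Signaling Design with Many Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camboni, Niu, Pai and Vohra (2025) let profit-seeking schools choose fees and monitoring policies in Spence's model. With two types, they single out the Riley outcome under competition by assuming symmetry, fierce competition, and an independence condition. We study arbitrary type distributions. If ability has a single-peaked density, the Riley outcome is the unique equilibrium outcome for any two or more schools and any single-crossing cost, with none of those assumptions. For every atomless distribution on an interval, the same holds once the number of schools exceeds a bound that does not depend on costs. No bound works for all distributions: with a U-shaped density, any given number of schools can share almost the whole monopoly profit. For every distribution, we characterize the equilibria in which some school earns nothing, and we show that a monopolist is efficient.
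\end{abstract}

\maketitle

\section{Introduction}

In \citet{spence}, the map from effort to credentials is given. \citet{cnpv}, henceforth CNPV, hand it to profit-seeking schools, each of which commits to a fee and a monitoring policy. They find that market structure determines how much is wasted on signaling. A monopolist reveals nothing about effort, induces none, and keeps the entire surplus. Competing schools try to attract able students by letting them stand out. This brings back wasteful effort and, in the focal equilibrium, the least-cost separating outcome of \citet{riley}.

Their analysis has two types, and its prediction under competition is not unique. To isolate the Riley outcome, CNPV restrict attention to symmetric equilibria, require enough schools for competition to be ``fierce,'' and impose an independence condition (IIS) on play after a school deviates. They identify the characterization of competitive equilibria as the main challenge in allowing more types. Does competition by itself produce the Riley outcome?

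Our main result, Theorem~\ref{thm:main}, says that it does whenever ability has a single-peaked density. Two schools suffice. The theorem covers asymmetric equilibria, every continuous single-crossing cost, and both sorting and screening. It needs neither IIS nor the minimality requirement of CNPV. For any other atomless distribution on an interval, the conclusion holds when the number of schools is at least some $N(G)$ that depends only on the distribution $G$.

One would like to drop the condition on the distribution altogether, but the resulting statement is false. For every number of schools, there is a U-shaped density under which they sustain full pooling and collect almost all of the surplus (Proposition~\ref{prop:beta}).

Three further results hold for all distributions with compact support, including those with two types. A refined equilibrium exists in every subgame (Theorem~\ref{thm:exist}). A monopolist attains and extracts the maximum surplus (Proposition~\ref{prop:mon}), as CNPV anticipated. Finally, an equilibrium in which some school earns nothing is exactly one in which each Riley effort can be certified, free of charge, by at least two schools (Theorem~\ref{thm:free}).

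The hard part of Theorem~\ref{thm:main} is ruling out profits. Copying a rival at a lower fee need not work, because the continuation game has many equilibria and a deviator may face the worst of them. We use a different deviation. Any equilibrium in which all schools profit has a pool at the bottom, and this pool survives only because no school cheaply certifies slightly higher effort. A deviator can build its own pool inside that gap. With a single-peaked density, this yields profit guarantees for the two cheapest schools that together require more students than enroll.

\subsection{Related Literature}

The model, the extended D1 refinement, and the deviations to a small threshold or to full revelation come from CNPV. Other work on the sale or design of costly signals considers a single seller or designer \citep{rayo,lu,whitmeyer}. \citet{vaccari} studies, with two types, competing providers of a technology that lowers signaling costs. Unlike the certifiers of \citet{lizzeri}, our schools do not observe ability.

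When effort is observed, D1 \citep{banks,chokreps} selects the Riley outcome \citep{chosobel,ramey}. We do not claim that fact. Our question is whether schools that could withhold or price the necessary signals will supply them for free. \citet{manelli} proves existence of refined equilibria in a class of infinite signaling games. We give a direct proof for the present game, using the logit perturbation of \citet{mckelvey}.

Our reservation-wage function is the conjugate of the students' payoff, in the sense of \citet{noldeke}. The monotonicity of truncated means in Appendix~\ref{app:peak} is of the kind studied by \citet{jewitt}. Standards that are offered but unused play the role of latent contracts in \citet{attar}.

\section{Model}

There is a unit mass of students, a competitive labor market, and $n\geq1$ schools. Write $x^+=\max\{x,0\}$.

\head{Students:} Productivity $\theta$ is private information. It has distribution $G$ with compact support $\Theta$, whose extreme points satisfy $\tl<\tu$ and $\tu>0$. Let $\Gb=1-G$. Effort $e\geq0$ costs $c(\theta,e)$. The function $c$ is continuous, strictly increasing and unbounded in $e$, and has $c(\theta,0)=0$. For $e<e'$, the increment $c(\theta,e')-c(\theta,e)$ is strictly decreasing in $\theta$. Fix $\bar e$ with $c(\tu,\bar e)>\tu$. No student ever exerts more than $\bar e$.

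\head{Schools:} A deterministic monitoring policy matters only through the least effort that generates each of its messages. We call these efforts \emph{standards}. A policy of school $i$ is a fee $f_i\geq0$ and a closed set of standards $T_i\subseteq\R_+$ containing $0$. The school reports the highest standard that a student meets. Thus $T_i=\{0\}$ is uninformative and $T_i=\R_+$ reveals effort. A school is \emph{free} if $f_i=0$.

\head{Firms:} Firms observe a signal $s=(i,e)$ with $e\in T_i$ and form a belief $\mu(\cdot|s)$. They pay $\omega(s)=(\int\theta\,d\mu(\theta|s))^+$, and they do not hire if expected productivity is negative. Staying out of school is a further choice $o$, with zero fee, effort, and wage.

\head{Timing and payoffs:} Schools choose policies simultaneously. Students then choose signals, and firms offer wages. Let $f_s$ and $e_s$ be the fee and effort attached to $s$. A student receives $\omega(s)-f_s-c(\theta,e_s)$. A school with enrollment $m_i$ receives $\pi_i=f_im_i$.

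\subsection{Equilibrium}

Given policies and beliefs, let $U(\theta)=\sup_s\{\omega(s)-f_s-c(\theta,e_s)\}$. This function is continuous, nondecreasing, and nonnegative. For any continuous $U\geq 0$, define
\[
V(e)=\min_{\theta\in\Theta}\{U(\theta)+c(\theta,e)\},\qquad
\Gamma(e)=\operatorname*{arg\,min}_{\theta\in\Theta}\{U(\theta)+c(\theta,e)\}.
\]
Then $f_s+V(e_s)$ is the lowest wage at which some type is willing to send $s$, and $\Gamma(e_s)$ is the set of types willing to send it at that wage. By the definition of $U$,
\begin{equation}\label{eq:res}
\omega(s)\leq f_s+V(e_s)\quad\text{for every }s.
\end{equation}

The extended D1 criterion of CNPV excludes type $\theta$ at $s$ if the wages in $[\tl^+,\tu]$ at which $\theta$ weakly gains from $s$ form a proper subset of those at which another type strictly gains. This happens exactly when $f_s+V(e_s)<\tu$ and $\theta\notin\Gamma(e_s)$.

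\begin{definition}
An \emph{EPBE} of a subgame consists of a joint distribution of types and choices, with marginal $G$, and beliefs $\mu$ such that:
\begin{enumerate}[(i)]
\item almost every student attains $U(\theta)$;
\item $\mu$ is a version of the conditional distribution of types given signals;
\item if $s$ has probability zero and $f_s+V(e_s)<\tu$, then $\mu(\Gamma(e_s)|s)=1$.
\end{enumerate}
An \emph{equilibrium} specifies an EPBE for every policy profile, and a profile from which no school gains by deviating.
\end{definition}

As in CNPV, schools use pure strategies. CNPV also require message sets to be minimal. We do not, so our statements about all equilibria apply to the minimal ones in particular.

\begin{theorem}[Existence of EPBE]\label{thm:exist}
For every $G$ and every policy profile, the subgame has an EPBE in which every type has an optimal choice.
\end{theorem}

Closedness of $T_i$ cannot be dropped, even for continuous monitoring policies, so Theorem~1 of CNPV needs this qualification as well.\footnote{Let $\theta\in\{1,2\}$ be equally likely, with $c(1,e)=2e$ and $c(2,e)=e/4$. A single free school reports $(e-1)^+$, so its standards are $\{0\}\cup(1,\infty)$. Type 1 enrolls with zero effort, which therefore pays at most $3/2$. If $U(2)<2-e/4$ for some $e>1$, then D1 or Bayes' rule gives the wage $2$ at $e$, a contradiction. So $U(2)\geq7/4$, which no choice attains.}

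All later proofs rest on the following facts.

\begin{lemma}\label{lem:basic}
In an EPBE, $V$ is continuous and strictly increasing, $\Gamma$ has a closed graph, and:
\begin{enumerate}[(i)]
\item If $e<e'$, $\theta\in\Gamma(e)$, and $\theta'\in\Gamma(e')$, then $\theta\leq\theta'$ and
\[
c(\theta',e')-c(\theta',e)\leq V(e')-V(e)\leq c(\theta,e')-c(\theta,e).
\]
\item Almost every student has $\theta\in\Gamma(e_s)$ and $\omega(s)=f_s+V(e_s)$. Almost every enrolled student has $\omega(s)\leq(\max\Gamma(e_s))^+$.
\item $\min\Gamma(e)\leq f_i+V(e)$ for every $e\in T_i$.
\item For almost every enrolled student, $f_s+V(e_s)\leq f_i+V(e)$ for all $i$ and all $e\in T_i$ with $e>e_s$.
\item If standards in $T_i$ approach $e$ from above, then $\max\Gamma(e)\leq f_i+V(e)$. A school with $T_i=\R_+$ and a fee $f$ strictly below all other fees enrolls almost every type above $f$.
\end{enumerate}
\end{lemma}

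\begin{proof}
The preliminary claims and the display in (i) follow from the definitions. Strictly decreasing differences then give $\theta\leq\theta'$. A student who attains $U(\theta)$ has $\omega(s)=f_s+U(\theta)+c(\theta,e_s)$, so \eqref{eq:res} and Bayes' rule give (ii).

Part (iii) is trivial if $f_i+V(e)\geq\tu$. Otherwise the belief is concentrated on $\Gamma(e)$, by (ii) or by D1, and \eqref{eq:res} applies. Parts (i)--(iii) give (iv), and with continuity of $V$ they give the first claim in (v). For the second claim, rivals have no students by (iv). If a positive mass stays out, then $V(0)=0$, and these students have $\theta\leq\max\Gamma(0)\leq f$.
\end{proof}

We also use Bayes' rule in the following form. If a group of students is defined by the signals they send, and all are paid positive wages, then their average wage equals their average type. From here on, statements about students hold up to null sets.

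\subsection{Welfare}

Welfare is the sum of student payoffs and school profits. It equals the output of those hired less the cost of effort, and its maximum is $W^*=\E\theta^+$. The total wage bill is also at most $W^*$.

\section{Monopoly}

Let $L(v)$ be the total productivity of the most productive mass $v$ of students. For $0<f\leq\tu$, let
\[
q(f)=\max\{v\in[0,1]:L(v)\geq fv\}.
\]
If all fees are at least $f$, every enrolled student earns at least $f$, so enrollment is at most $q(f)$. A small threshold lets a school approach this bound in every EPBE.

\begin{lemma}\label{lem:secure}
Let $0<f\leq\tu$. If every rival of school $i$ is uninformative and charges at least $f$, then the equilibrium profit of $i$ is at least $fq(f)$.
\end{lemma}

\begin{proof}
Let $i$ offer $(f',\{0,\epsilon\})$ with $f'+c(\tl,\epsilon)<f$. Rivals have no students, by Lemma~\ref{lem:basic}(iv). If everyone enrolls, $i$ earns $f'\geq f'q(f)$.

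Otherwise $V(0)=0$, so $f'+V(\epsilon)<f$. Let $v$ be the mass exerting $\epsilon$. If $v=0$, then $\Gamma(0)=\Theta$, and parts (i) and (iii) of Lemma~\ref{lem:basic} give $\tu\leq f'+V(\epsilon)<f$, which is impossible. So $v>0$. These students are the most productive ones, and their wage is below $f$. Hence $L(v)<fv$, and concavity of $L$ gives $v>q(f)$. Now let $f'\uparrow f$.
\end{proof}

\begin{proposition}[Monopoly]\label{prop:mon}
Let $n=1$. An equilibrium exists, and in every equilibrium the school earns $W^*$. All positive types and no negative types are hired, no effort is exerted, and students receive zero. If fees are capped at $K\in(0,\tu]$, an equilibrium again exists, and profit is $\max_{0<f\leq K}fq(f)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:secure} and the bound on enrollment show that equilibrium profit is the maximum of $fq(f)$ over feasible fees. The maximum exists because $q$ is upper semicontinuous. At a maximizer $f$, the policy $(f,\{0\})$ has an EPBE in which the top mass $q(f)$ enrolls: their wage is at least $f$, and equals $f$ if $q(f)<1$. Theorem~\ref{thm:exist} completes this to an equilibrium.

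Without a cap, the fee $f^*=\E[\theta\mid\theta>0]$ has $f^*q(f^*)\geq W^*$. Welfare is at most $W^*$ and student payoffs are nonnegative, so the remaining claims follow.
\end{proof}

\section{Competition}

Let $n\geq2$. We first define the Riley outcome in a way that covers all distributions. Call a continuous $U\geq0$ \emph{separating} if for each $\theta$ there is an effort $e(\theta)$ with
\[
U(\theta)=\theta^+-c(\theta,e(\theta))\quad\text{and}\quad U(\theta')\geq\theta^+-c(\theta',e(\theta))\ \text{ for all }\theta'.
\]
Equivalently, $\theta\in\Gamma(e(\theta))$ and $V(e(\theta))=\theta^+$.

\begin{lemma}\label{lem:riley}
There is a pointwise largest separating payoff $U^R$. Its effort $e^R(\theta)$ is a continuous, strictly increasing function of $\theta^+$, with $e^R(\tl)=0$. The associated $V^R$ and $\Gamma^R$ satisfy $\max\Gamma^R(e)\leq V^R(e)$ for all $e$.
\end{lemma}

In the \emph{Riley outcome}, each student pays no fee, exerts $e^R(\theta)$, and earns $\theta^+$. Let $T^R=e^R(\Theta)$ be the set of Riley efforts.

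\begin{theorem}[Free Standards]\label{thm:free}
For any $G$ and $n\geq2$, fix a policy profile and an EPBE following it. The following are equivalent.
\begin{enumerate}[(i)]
\item They form the path of an equilibrium in which some school earns zero.
\item Each effort in $T^R$ is a standard of at least two free schools.
\end{enumerate}
In every such equilibrium, $U\geq U^R$. If $\Theta$ is an interval, the outcome is the Riley outcome. For any $G$, the Riley outcome arises in an equilibrium in which every school offers $(0,T^R)$.
\end{theorem}

A school that earns nothing could reveal effort for an arbitrarily small fee. This fails to attract students only if its rivals already certify every Riley effort for free. When $\Theta$ is an interval, those efforts leave no gap in which a pool could survive.

It remains to decide whether all schools can earn positive profits. A density is \emph{single-peaked} if it is quasi-concave on $(\tl,\tu)$. This includes all log-concave and all monotone densities.

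\begin{theorem}[Uniqueness of the Riley Outcome]\label{thm:main}
Let $G$ be atomless and let $\Theta$ be an interval.
\begin{enumerate}[(a)]
\item If $G$ has a single-peaked density, then for every $n\geq2$ and every cost function, the Riley outcome is the unique equilibrium outcome.
\item For any such $G$, single-peaked or not, there is $N(G)$ such that the same holds for every $n\geq N(G)$ and every cost function.
\end{enumerate}
\end{theorem}

Here is the outline of (a). Suppose all schools profit. Let $f_1\leq f_2$ be the two lowest fees, and let $m$ be total enrollment. School 1 undercuts and tries to rebuild the bottom pool. Either it wins all $m$ students, which is profitable, or the pool can be split in two with a large difference in means. For a single-peaked density, such a split forces much of the pool to lie near its top. Two more cautious deviations then give
\[
\pi_1\geq\tfrac14(f_1+f_2)\,m,\qquad \pi_2\geq\tfrac35f_1m.
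\]
With $\rho=f_2/f_1$, these imply
\begin{equation}\label{eq:final}
\frac{m_1+m_2}{m}\geq\frac{1+\rho}{4}+\frac{3}{5\rho}\geq\frac14+\sqrt{\frac35}>1,
\end{equation}
which is impossible.

Some condition on the density is needed in (a), and the bound in (b) must depend on $G$.

\begin{proposition}[Two Peaks]\label{prop:beta}
For every $n\geq2$ and $\epsilon\in(0,1)$, there are a U-shaped Beta distribution on $[0,1]$, a cost linear in effort, and a symmetric equilibrium in which everyone enrolls, no effort is exerted, and the schools together earn $(1-\epsilon)W^*$.
\end{proposition}

In this equilibrium each school offers a demanding standard that nobody uses. After a deviation, the top peak moves to that standard, and the remaining students are too unproductive to be worth serving. A small perturbation gives an equilibrium with the same fees in which every standard is used.

We next extend the zero-fee and inefficiency results of CNPV to all distributions.

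\begin{proposition}[Fierce Competition and Inefficiency]\label{prop:fierce}
Let $G$ be arbitrary and $n\geq2$.
\begin{enumerate}[(i)]
\item If $n\tl>\E\theta$ and $\tl>0$, then some school earns zero in every equilibrium.
\item If $n\sup_{0<f'<f}f'\Gb(f')>fq(f)$ for all $f\in(0,\tu]$, then in every equilibrium with a common fee, that fee is zero.
\item In every equilibrium some school has a positive standard. Hence an equilibrium in which all positive standards are used is inefficient.
\end{enumerate}
\end{proposition}

With two types, each of the three fierce-competition conditions of CNPV implies the hypothesis of (ii).\footnote{Let $\theta_H$ have probability $\lambda$. The supremum is at least $\max\{\lambda f,\min\{f,\theta_L\}\}$. Their condition $n\lambda>1$ suffices because $q(f)\leq1$. Their condition $n\theta_L>\E\theta$, for $\theta_L>0$, suffices because $fq(f)\leq\min\{f,\E\theta\}$. Their condition $-(n-1)\theta_L\geq\theta_H$ suffices because then $q(f)<\lambda(\theta_H-\theta_L)/(-\theta_L)\leq n\lambda$.} In their setting, Theorem~\ref{thm:free} also tells us exactly when outcomes other than Riley arise.

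\begin{proposition}[Two Types]\label{prop:two}
Let $\Theta=\{\theta_L,\theta_H\}$ and $n\geq2$. If $\E\theta<U^R(\theta_H)$, every equilibrium in which some school earns zero has the Riley outcome. Otherwise there is a symmetric zero-fee equilibrium in which everyone enrolls and no effort is exerted.
\end{proposition}

The second equilibrium is efficient when $\theta_L\geq0$. Proposition~3 of CNPV, that competition is never efficient, therefore depends on reading minimality as a ban on unused standards, as their proof does. Theorem~\ref{thm:main} needs no such ban.

\section{Welfare Comparison}

Under the hypotheses of Theorem~\ref{thm:main}, both market structures have a unique welfare level. Monopoly yields $W^*$, all of it profit. Competition yields
\[
W^R=\E\,U^R(\theta)=W^*-\E\,c(\theta,e^R(\theta))<W^*,
\]
all of it student surplus. With a single-peaked density, the entire loss occurs when the second school enters. \citet{frankel} study how large this loss is.

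\subsection{Extension: Credit Constraint}

CNPV observe that a cap on fees can reverse the ranking. Uniqueness lets us say exactly when it does.

\begin{corollary}
Let $G$ have a single-peaked density with $\tl<0$. Cap fees at $K$, where $(\E\theta)^+<K<f^*$, and define $t_K<0$ by $\E[\theta\mid\theta\geq t_K]=K$. Monopoly welfare is $K\Gb(t_K)$, which increases in $K$ from $(\E\theta)^+$ to $W^*$. Welfare with $n\geq2$ is $W^R$. So competition is strictly better if and only if $K\Gb(t_K)<W^R$.
\end{corollary}

\begin{proof}
The proofs of Theorems~\ref{thm:free} and~\ref{thm:main}(a) use only deviations to arbitrarily small fees or to fees below one already charged. A cap does not affect them.

For monopoly, $q(K)=\Gb(t_K)$, and $L$ is strictly decreasing beyond $\Gb(0)$. So $f<K$ gives $fq(f)\leq L(q(f))<L(q(K))=Kq(K)$. By Proposition~\ref{prop:mon}, the monopolist charges $K$ and enrolls $q(K)$ students. Their wages total at most $L(q(K))$, so they receive zero. Finally, $K\Gb(t_K)=\int_{t_K}^{\tu}\theta\,dG$ increases in $K$ and has the stated limits.
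\end{proof}

\section{Discussion}

The multiplicity found by CNPV has two sources. Pooling at zero fees requires a gap in the Riley efforts, and it disappears when the types form an interval. Profit for every school requires that no undercutting school can secure enough of the bottom pool, and it disappears when the density has one peak. The two-type model lacks both properties.

Single-peakedness is sufficient for uniqueness, and we do not claim that it is necessary. We have not characterized the equilibria in which every school profits when $G$ has atoms or gaps, or when it has several peaks and $n<N(G)$. Like CNPV, we have also kept monitoring deterministic and schools' strategies pure. Our deviations are tailored to the rivals' standards, so mixed strategies would need a different argument.

\appendix

\section{Proof of Theorem \ref{thm:exist}}

Let $S$ consist of the isolated point $o$ and all signals with $e\leq\bar e$. It is compact. Choose increasing finite sets $S_k\ni o$ with dense union in $S$, and $\tau_k\downarrow0$ with $\tau_k\log|S_k|\to0$.

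\head{Step 1:} \emph{Logit equilibria.} Given wages $w\in[0,\tu]^{S_k}$ with $w_o=0$, put
\[
U_k(\theta)=\tau_k\log\sum_{s\in S_k}\exp\frac{w_s-f_s-c(\theta,e_s)}{\tau_k}.
\]
Let type $\theta$ choose $s$ with probability $\exp\{(w_s-f_s-c(\theta,e_s)-U_k(\theta))/\tau_k\}$. The posterior after $s$ has $G$-density proportional to
\begin{equation}\label{eq:post}
\exp\{-(U_k(\theta)+c(\theta,e_s))/\tau_k\}.
\end{equation}
Its mean $x^k_s$ is continuous in $w$. By Brouwer's theorem, we can choose $w$ so that $w_s=\hat w(s,x^k_s)$ for all $s$, where $\hat w(s,x)=x^+\mathbf 1\{s\neq o\}$.

The functions $U_k$ are nonnegative, uniformly bounded, and equicontinuous. Pass to a subsequence on which $U_k\to U$ uniformly and the law $\nu_k$ of $(\theta,s,x_s^k)$ converges weakly to some $\nu$. Define $V$ and $\Gamma$ from $U$.

\head{Step 2:} \emph{If $s_k\in S_k$ and $(s_k,x^k_{s_k})\to(s,x)$ along a subsequence, then}
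\begin{equation}\label{eq:lim}
\hat w(s,x)\leq f_s+V(e_s),\qquad \min\Gamma(e_s)\leq x\leq\max\Gamma(e_s).
\end{equation}
The first inequality holds because $U_k(\theta)\geq w_{s_k}-f_{s_k}-c(\theta,e_{s_k})$ for all $\theta$. For the second, take an open neighborhood of $\Gamma(e_s)$. For some $\eta>0$, the function $U+c(\cdot,e_s)$ exceeds its minimum by at least $4\eta$ outside that neighborhood. It is within $\eta$ of its minimum on a set of positive $G$-mass. By \eqref{eq:post} and uniform convergence, the posterior mass outside the neighborhood is $O(\exp(-\eta/\tau_k))$, which proves the claim.

Every $s\in S$ occurs in such a limit. So $\min\Gamma(e_s)\leq f_s+V(e_s)$ for all $s\neq o$. This is also true when $e_s>\bar e$, since then $V(e_s)>\tu$.

\head{Step 3:} \emph{Optimality and Bayes' rule.} Under $\nu_k$, the regret $U_k(\theta)+f_s+c(\theta,e_s)-\hat w(s,x)$ is $-\tau_k$ times the logarithm of the choice probability. Its expectation is therefore between $0$ and $\tau_k\log|S_k|$. So the limiting regret has expectation zero under $\nu$.

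Each point in the support of $\nu$ is a limit of support points of the $\nu_k$, and so satisfies \eqref{eq:lim}. The limiting regret is thus continuous and nonnegative on the support, and must vanish there. Hence $\theta\in\Gamma(e_s)$ and $\hat w(s,x)=f_s+V(e_s)$ on the support.

For continuous $\varphi$, the identity $\int(\theta-x)\varphi(s)\,d\nu_k=0$ passes to the limit, so $\E[\theta|s]=\E[x|s]$. Given $s\neq o$, the quantity $x^+$ is constant. Therefore $\E[\theta|s]^+=f_s+V(e_s)$ almost surely on $\{s\neq o\}$.

\head{Step 4:} \emph{Beliefs.} Use the conditional distribution of $\theta$ on a full-measure set of signals at which it is concentrated on $\Gamma(e_s)$ and gives the wage $f_s+V(e_s)$. At all other signals, use the belief on $\{\min\Gamma(e_s),\max\Gamma(e_s)\}$ whose mean is $\min\{f_s+V(e_s),\max\Gamma(e_s)\}$. Step 2 shows that this belief exists.

Then \eqref{eq:res} holds for all $s$, with equality at every $s$ in the support of $\nu$. Every type appears in that support. So $U$ is the students' maximal payoff, and every type attains it. All beliefs are concentrated on $\Gamma(e_s)$, so D1 holds. \qed

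\section{Proofs of Lemma \ref{lem:riley} and Theorem \ref{thm:free}}

In the next two lemmas, $U\geq0$ is any continuous function, with associated $V$ and $\Gamma$.

\begin{lemma}\label{lem:comp}
Let $\hat U$ be separating with efforts $\hat e$, and let $\gamma\geq0$. If $\min\Gamma(e)\leq V(e)+\gamma$ for all $e\in\hat e(\Theta)$, then $U\geq\hat U-\gamma$.
\end{lemma}

\begin{proof}
Suppose $d=\max(\hat U-U)>\gamma$, and let $\theta$ be the lowest maximizer. Then $\hat U(\theta)>0$, so $\theta>0$. Put $e=\hat e(\theta)$. For every $\theta'$,
\[
U(\theta')+c(\theta',e)\geq\hat U(\theta')+c(\theta',e)-d\geq\theta-d.
\]
Equality holds throughout at $\theta'=\theta$, and can hold only at maximizers. So $V(e)=\theta-d$ and $\min\Gamma(e)=\theta$. This gives $d\leq\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rigid}
Consider a compactly supported law of $(\theta,f,e)\in\Theta\times\R_+^2$ with marginal $G$. Suppose $\theta\in\Gamma(e)$ and $V(e)\geq\theta^+$ almost surely, and $\E[f+V(e)]\leq W^*$. Then $f=0$ and $V(e)=\theta^+$ on the support, and $U$ is separating.
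\end{lemma}

\begin{proof}
Since $W^*=\E\theta^+$, the two equalities hold almost surely. They and the condition $\theta\in\Gamma(e)$ are closed, so all three hold on the support. The support projects onto $\Theta$.
\end{proof}

In any EPBE, the law of types, fees paid, and efforts has $\theta\in\Gamma(e)$ almost surely and $\E[f+V(e)]=\E\,\omega\leq W^*$.

\begin{proof}[Proof of Lemma \ref{lem:riley}]
Take an EPBE with one school that offers $(0,\R_+)$. Lemma~\ref{lem:basic}(v) gives $\max\Gamma(e)\leq V(e)$ for all $e$. Its payoff is separating by Lemma~\ref{lem:rigid}, and it dominates every separating payoff by Lemma~\ref{lem:comp}. Call it $U^R$. Then $e^R(\theta)=(V^R)^{-1}(\theta^+)$. Since $\tl\in\Gamma^R(0)$, we have $V^R(0)\geq\tl^+$, and so $e^R(\tl)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
\emph{(ii) implies (i).} After a unilateral deviation, each Riley effort is still offered by a free non-deviator. Send each type $\theta>0$ to the first such school that offers $e^R(\theta)$, and let the other types stay out. Firms infer the type at these signals and believe $\min\Gamma^R(e_s)$ at all others.

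By Lemma~\ref{lem:riley}, every wage is at most $V^R(e_s)$. So this is an EPBE with payoff $U^R$, and the deviator earns zero. Theorem~\ref{thm:exist} supplies an EPBE in the remaining subgames. The same play is an EPBE when all schools offer $(0,T^R)$, which proves the last claim of the theorem.

\emph{(i) implies (ii).} Suppose school $i$ earns zero. For each $\gamma>0$, its deviation to $(\gamma,\R_+)$ must attract nobody. Let $U_\gamma$ be the continuation payoff. By Lemma~\ref{lem:basic}(v), $\max\Gamma_\gamma(e)\leq V_\gamma(e)+\gamma$ for all $e$. Lemma~\ref{lem:comp} then gives $U_\gamma\geq U^R-\gamma$.

The functions $U_\gamma$ are bounded and equicontinuous. The continuation laws of $(\theta,f,e)$ are concentrated on $\Theta\times Z$, where
\[
Z=\{(0,0)\}\cup\{(f_j,e):j\neq i,\ e\in T_j,\ e\leq\bar e\}
\]
is compact. Take a uniform limit of the payoffs and a weak limit of the laws along a sequence $\gamma\downarrow0$. The limit satisfies the hypotheses of Lemma~\ref{lem:rigid}. So the limiting payoff is separating and at least $U^R$, and hence equals $U^R$. Moreover, the limiting law has $(\theta,0,e^R(\theta))$ in its support for every $\theta$.

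Thus each positive Riley effort is a standard of a free rival of $i$. Such an effort exists because $e^R(\tu)>0$, and a free rival also offers $0$. So every $e\in T^R$ is offered by a free school $j$. School $j$ earns zero as well, and the same argument shows that a free rival of $j$ offers $e$.

\emph{Payoffs.} Under (ii), Lemmas~\ref{lem:basic}(iii) and~\ref{lem:comp} give $U\geq U^R$. If $\Theta$ is an interval, then $T^R=[0,e^R(\tu)]$. Lemma~\ref{lem:basic}(v) gives $\max\Gamma(e)\leq V(e)$ for $e<e^R(\tu)$. For all other $e$, we have $V(e)\geq V^R(e^R(\tu))=\tu$. By Lemma~\ref{lem:rigid}, $U$ is separating, no fees are paid, and wages equal $\theta^+$. Hence $U=U^R$ and efforts equal $e^R(\theta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout, $G$ is atomless and $\Theta$ is an interval. For types $y<t$, let $A(y,t)=\E[\theta\mid y\leq\theta\leq t]$, and let $A(t,t)=t$. This function is continuous and strictly increasing in each argument.

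By Theorem~\ref{thm:free}, it suffices to rule out an equilibrium in which every school earns a positive profit. Fix such an equilibrium. Order the fees so that $0<f_1\leq f_2\leq\dots\leq f_n$, and note that $f_n<\tu$. Let $m=\sum_im_i$, and define $t_0\in\Theta$ by $\Gb(t_0)=m$. Undercutting with full revelation gives, by Lemma~\ref{lem:basic}(v),
\begin{equation}\label{eq:reveal}
\pi_i\geq f\Gb(f)\ \text{ for all $i$ and } f\leq f_1,\qquad \pi_1\geq f\Gb(f)\ \text{ for } f\leq f_2.
\end{equation}
In particular $m>m_1\geq\Gb(f_1)$, so $t_0<f_1$.

\subsection{The Bottom Pool}

\begin{lemma}\label{lem:pool}
There are an effort $a\geq0$ and a type $t_1\geq f_1$ with the following properties. Put $w=A(t_0,t_1)$, $\delta=t_1-w>0$, and $k=c(t_0,a)$. Then $f_1+k\leq w$, and
\begin{equation}\label{eq:gap}
f_j+c(\sigma,e)-c(\sigma,a)\geq f_1+\delta
\end{equation}
for every school $j$, every $e\in T_j$ with $e>a$, and every type $\sigma\leq t_1$.
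\end{lemma}

\begin{proof}
Let $a$ be the essential infimum of the efforts of enrolled students, and let $t_1=\max\Gamma(a)$. Enrolled students earn at least $f_1$, so $\max\Gamma(e)\geq f_1$ at their efforts. The closed graph of $\Gamma$ gives $t_1\geq f_1>t_0$.

Types above $t_1$ exert more than $a$, and enrolled types below $t_1$ exert exactly $a$. The latter have mass $G(t_1)-G(t_0)>0$, so their average type is at most $w$. Each earns at least $f_1+V(a)$. Hence $f_1+V(a)\leq w$.

Next, $k\leq V(a)$. This is clear if $a=0$. If $a>0$, the enrolled students are those with positive effort, and so are the types above $t_0$. Then $t_0\in\Gamma(a)$ and $V(a)=U(t_0)+k$.

Finally, let $e\in T_j$ with $e>a$. Parts (i) and (iii) of Lemma~\ref{lem:basic} give
\[
t_1\leq f_j+V(e)\leq f_j+V(a)+c(t_1,e)-c(t_1,a).
\]
Since $t_1-V(a)\geq f_1+\delta$, this proves \eqref{eq:gap} for $\sigma=t_1$. Decreasing differences extend it to lower $\sigma$.
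\end{proof}

\subsection{A Family of Deviations}

In the next lemma, the effort $a$ is arbitrary.

\begin{lemma}\label{lem:dev}
Let $0<F<H$, $a\geq0$, and $\sigma\in[\tl,\tu)$. Suppose every rival $j$ of school $i$ has $f_j>F$ and
\begin{equation}\label{eq:hyp}
f_j+c(\sigma,e)-c(\sigma,a)\geq H\quad\text{for all }e\in T_j\text{ with }e>a.
\end{equation}
Then there are types $x\leq y\leq r\leq z$ and a number $u\geq0$ such that
\[
\pi_i\geq F\,[\Gb(x)-G(z)+G(r)]
\]
and the following hold.
\begin{enumerate}[(D1)]
\item[(I)] $u\geq c(y,a)$ and $A(y,r)\leq F+u$.
\item[(II)] Either $x=\tl$, or $x\leq F$ and $u\leq c(x,a)$.
\item[(III)] Either $r=z\geq\sigma$, or $z\leq\sigma$ and $A(r,z)\geq H+u$.
\end{enumerate}
In the special case $\sigma=H$, we have $\pi_i\geq F\Gb(x)$, where
\begin{equation}\label{eq:safe}
x=\tl,\qquad\text{or}\qquad x\leq F\ \text{ and }\ A(x,H)\leq F+c(x,a).
\end{equation}
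\end{lemma}

\begin{proof}
Define $b>a$ by $F+c(\sigma,b)-c(\sigma,a)=H$, and take $a'\in(a,b)$. Let school $i$ deviate to
\[
\big(F,\ [0,a']\cup[b,\infty)\big).
\]
In this proof, $U$, $V$, and $\Gamma$ refer to the continuation EPBE. Put $u=V(a)$. Effort is monotone in type. So there are cutoffs $y\leq z$ such that the types above $y$ are those with effort at least $a'$, and the types above $z$ are those with effort at least $b$. Let $x\leq y$ be the essential supremum of the types who stay out, with $x=\tl$ if there are none.

\head{Step 1:} \emph{The rivals' students.} Consider a student who sends $(j,e)$ with $j\neq i$. If $e<a'$ or $e\geq b$, school $i$ has standards just above $e$ at a lower fee, contradicting Lemma~\ref{lem:basic}(iv). So $e\in[a',b)$.

If some $\theta\in\Gamma(e)$ exceeded $\sigma$, then Lemma~\ref{lem:basic}(i) and \eqref{eq:hyp} would give
\[
F+V(b)-V(e)\leq F+c(\theta,b)-c(\theta,e)<F+c(\sigma,b)-c(\sigma,e)\leq f_j,
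\]
again contradicting Lemma~\ref{lem:basic}(iv). Hence $\max\Gamma(e)\leq\sigma$. The student's wage therefore satisfies
\begin{equation}\label{eq:rivalwage}
f_j+V(e)\geq f_j+u+c(\sigma,e)-c(\sigma,a)\geq H+u.
\end{equation}

The types in $(y,z)$ thus split into a group $B$ that attends rivals and a group $C$ that sends $(i,a')$. Define $r\in[y,z]$ so that $G(z)-G(r)$ is the mass of $B$. School $i$ enrolls at least $\Gb(x)-G(z)+G(r)$ students, which gives the bound on $\pi_i$.

\head{Step 2:} \emph{Conditions (I) and (II).} Every type in $\Gamma(a)$ is at most $y$, so $u\geq c(y,a)$. If $C$ has positive mass, its average type is $F+V(a')$. That average is at least $A(y,r)$, because $(y,r)$ is the lowest subset of $(y,z)$ with the same mass. If $C$ is null, then $r=y\leq\min\Gamma(a')\leq F+V(a')$. In both cases,
\begin{equation}\label{eq:approx}
A(y,r)\leq F+u+c(\tl,a')-c(\tl,a).
\end{equation}
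If a positive mass stays out, then $U(x)=V(0)=0$ and $x\in\Gamma(0)$. So $u\leq c(x,a)$, and Lemma~\ref{lem:basic}(v) gives $x\leq F$.

\head{Step 3:} \emph{Condition (III).} First let $z>\sigma$, and suppose $B$ has positive mass. Then $y<z$, and by Step 1 the types in $(\max\{y,\sigma\},z)$ belong to $C$. Hence $\max\Gamma(e)\geq\max\Gamma(a')>\sigma$ for all $e\geq a'$, contradicting Step 1. So $B$ is null and $r=z$.

Now let $z\leq\sigma$. If $B$ has positive mass, then $A(r,z)$ is at least its average type, which is at least $H+u$ by \eqref{eq:rivalwage}.

Suppose instead that $B$ is null, so $r=z$. The types above $z$ have positive mass and attend $i$. By Lemma~\ref{lem:basic}(v), each earns at least her own type. By Bayes' rule, each then earns exactly her own type. So $F+V(b)\leq z$, and Lemma~\ref{lem:basic}(iii) gives $\min\Gamma(b)\leq z\leq\sigma$. Consequently,
\[
z\geq F+V(b)\geq F+u+c(\sigma,b)-c(\sigma,a)=H+u.
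\]

\head{Step 4:} \emph{The limit.} Let $a'\downarrow a$ along a sequence on which $(x,y,r,z,u)$ converges. All the conditions above are closed, and \eqref{eq:approx} becomes the second part of (I).

If $\sigma=H$, the second alternative in (III) gives $A(r,z)\geq H\geq z$, and so $r=z=H$. Thus $r=z\geq H$ under either alternative. Conditions (I) and (II) now give \eqref{eq:safe}, since $A(x,H)\leq A(y,r)$ when $x\leq F$.
\end{proof}

\subsection{Single-Peaked Densities}\label{app:peak}

\begin{lemma}\label{lem:half}
Let $h$ be positive, integrable, and quasi-concave on $(0,Z)$. Put $\Phi(z)=\int_0^zh$ and $\alpha(z)=\int_0^z\xi h(\xi)\,d\xi/\Phi(z)$. Suppose $\alpha(z)<z/2$ for some $z\in(0,Z)$. Then
\[
h\leq\frac{\Phi(z)}{2(z-\alpha(z))}\ \text{ on }[z,Z),\qquad
\alpha(z')-\frac{z'}2\leq\alpha(z)-\frac z2\ \text{ for }z'\in[z,Z].
\]
\end{lemma}

\begin{proof}
Write $\Phi$ and $\alpha$ for their values at $z$, and let $\ell=\min\{h(z),\Phi/z\}$. The set $\{\xi\leq z:h(\xi)\geq\ell\}$ is an interval with endpoints $\xi_0\geq0$ and $z$. Integrating $(\xi-\xi_0)(h(\xi)-\ell)\geq0$ over $(0,z)$ gives
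\[
\Phi\alpha-\ell z^2/2\geq\xi_0(\Phi-\ell z)\geq0.
\]
Since $\alpha<z/2$, this forces $\ell=h(z)<\Phi/z$. So $h$ exceeds $h(z)$ somewhere to the left of $z$, and by quasi-concavity it is nonincreasing on $[z,Z)$. Also,
\[
\Phi\cdot(z-\alpha)\leq\Phi z-\ell z^2/2\leq\Phi^2/(2\ell),
\]
which proves the first claim.

Let $z'=z+p$. The mass on $[z,z']$ is at most $\ell p$, and its mean is at most $z+p/2$. Therefore
\[
\int_0^{z'}(\xi-\alpha-p/2)h(\xi)\,d\xi\leq-\Phi p/2+(z-\alpha)\ell p\leq0.
\]
This is the second claim.
\end{proof}

Suppose $G$ has a single-peaked density, which is necessarily positive on $(\tl,\tu)$. Applying Lemma~\ref{lem:half} to $\theta-t$ gives, for types $t\leq y\leq t'$,
\begin{equation}\label{eq:trunc}
A(t,y)\geq\min\Big\{\frac{t+y}2,\ A(t,t')-\frac{t'-y}2\Big\}.
\end{equation}
Let $P$ be the distribution $G$ conditioned on $[t_0,t_1]$.

\begin{lemma}\label{lem:peak}
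Let $G$ have a single-peaked density. Suppose $t_0<F\leq r<t_1$ and
\begin{equation}\label{eq:split}
A(r,t_1)\geq\delta+\max\{F,A(t_0,r)\}.
\end{equation}
\begin{enumerate}[(i)]
\item There is $t\in[F,t_1)$ with $P(\theta>t)\geq1/2$ and $A(t,y)\geq(F+y)/2$ for all $y\in[t,t_1]$.
\item If $x\in[t_0,F]$ and $A(x,F+\delta)\leq w$, then $P(\theta>x)\geq3/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that \eqref{eq:split} implies $F\leq w$. Under $P$, the variable $t_1-\theta$ has mean $\delta$ and a single-peaked density. Let $Q$ be its quantile function, and put
\[
\alpha_v=\frac1v\int_0^vQ,\qquad \beta=P(\theta>r).
\]

\head{Step 1:} \emph{$\alpha_v\leq v\delta$ for $v\in[\beta,1]$.} By \eqref{eq:split},
\[
w=\beta A(r,t_1)+(1-\beta)A(t_0,r)\leq A(r,t_1)-(1-\beta)\delta.
\]
So $\alpha_\beta\leq\beta\delta$. Also $\alpha_1=\delta$. The derivative of $\alpha_v/v$ is $(Q(v)-2\alpha_v)/v^2$. By Lemma~\ref{lem:half}, once this is positive it stays positive. Hence $\alpha_v/v$ is quasi-convex, and the claim follows.

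\head{Step 2:} \emph{$Q(v)\leq\delta v/(1-v)$ for $\max\{\beta,1/2\}\leq v<1$.} If $\alpha_v\geq Q(v)/2$, then $Q(v)\leq2v\delta\leq\delta v/(1-v)$.

Otherwise, Lemma~\ref{lem:half} bounds the density beyond $Q(v)$ by $v/(2(Q(v)-\alpha_v))$. The remaining mass $1-v$ then has mean at least $Q(v)+(1-v)(Q(v)-\alpha_v)/v$. Adding the two parts gives
\[
\delta\geq\frac{2v-1}{v}\,\alpha_v+\frac{1-v}{v}\,Q(v)\geq\frac{1-v}{v}\,Q(v).
\]

\head{Step 3:} \emph{Part (i).} If $\beta\leq1/2$, take $t=t_1-Q(1/2)$. Then $t\geq w\geq F$ by Step 2, and $A(t,t_1)\geq t_1-\delta/2\geq(F+t_1)/2$ by Step 1.

If $\beta>1/2$, take $t=r$. Then $A(t,t_1)$ is at least both $F+\delta$ and $w=t_1-\delta$, and so is at least $(F+t_1)/2$. In both cases, \eqref{eq:trunc} with $t'=t_1$ gives (i).

\head{Step 4:} \emph{Part (ii).} Suppose $P(\theta>x)<3/5$. Since $x\leq r$, we have $\beta<3/5$. Put $t=t_1-Q(3/5)<x$. Steps 1 and 2 give
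\[
A(t,t_1)\geq w+\tfrac25\delta,\qquad t\geq w-\tfrac12\delta.
\]
By \eqref{eq:trunc}, $A(t,w+\delta/2)\geq\min\{w,\ w+\tfrac25\delta-\tfrac14\delta\}=w$. But $x>t$ and $F+\delta>t+\delta\geq w+\delta/2$. So $A(x,F+\delta)>w$, a contradiction.
\end{proof}

\subsection{Proof of Part (a)}

Take $a,t_1,w,\delta,k$ from Lemma~\ref{lem:pool}. Fix $F\in(t_0^+,f_1)$ close enough to $f_1$ that $Fm>\pi_1$. This is possible because $m_1<m$. Put $H=F+\delta$, so that $H+k<t_1$. By \eqref{eq:gap}, Lemma~\ref{lem:dev} applies to every school for every type $\sigma<t_1$.

\head{Step 1:} \emph{Inequality \eqref{eq:split} holds for some $r\in[F,t_1)$.} Apply Lemma~\ref{lem:dev} to school 1 with $\sigma=H+k$. Since $\pi_1<Fm$, we cannot have both $r=z$ and $x\leq t_0$.

Under the first alternative in (III), we therefore have $x>t_0$, and (II) gives $u\leq k$. Then
\[
A(t_0,\sigma)\leq A(y,r)\leq F+k=\sigma-\delta.
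\]
Since $A(\sigma,t_1)\geq\sigma$, inequality \eqref{eq:split} holds with $\sigma$ in place of $r$.

Under the second alternative, suppose $y\leq t_0$. Then (I) gives $u\geq k$, so $A(r,z)\geq\sigma\geq z$. This means $r=z$ and $x\leq t_0$, which we have excluded. So $y>t_0$, and
\[
A(r,t_1)\geq A(r,z)\geq\delta+F+u\geq\delta+\max\{F,A(t_0,r)\}.
\]
If $r<F$, replace $r$ by $F$. This preserves \eqref{eq:split}, because $A(t_0,F)\leq F$.

\head{Step 2:} \emph{$\pi_2\geq\frac35Fm$.} Apply Lemma~\ref{lem:dev} to school 2 with $\sigma=H$. Then $\pi_2\geq F\Gb(x)$. If $x\leq t_0$, we are done. Otherwise \eqref{eq:safe} gives $x\leq F$ and $A(x,F+\delta)\leq F+k\leq w$. By Lemma~\ref{lem:peak}(ii),
\[
\Gb(x)=\Gb(t_1)+P(\theta>x)\,[m-\Gb(t_1)]\geq\tfrac35m.
\]

\head{Step 3:} \emph{$\pi_1\geq\frac14(F+f_2)m$.} Let $t<f_2$ be any type with $A(t,f_2)>0$. Apply Lemma~\ref{lem:dev} to school 1 with fee $A(t,f_2)$, effort $0$ in place of $a$, and $f_2$ in place of both $\sigma$ and $H$. Its hypotheses hold because every rival charges at least $f_2$. Then \eqref{eq:safe} gives $x\leq t$, so
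\begin{equation}\label{eq:raise}
\pi_1\geq A(t,f_2)\,\Gb(t).
\end{equation}
If $f_2\geq t_1$, the choice $t=t_0$ gives $\pi_1\geq wm\geq f_1m$, which is impossible. So $f_2<t_1$.

Now take $t$ from Lemma~\ref{lem:peak}(i). As in Step 2, $\Gb(t)\geq m/2$. If $t<f_2$, then \eqref{eq:raise} proves the claim. If $t\geq f_2$, then \eqref{eq:reveal} gives $\pi_1\geq f_2m/2$, which also proves it.

\medskip
Letting $F\uparrow f_1$ in Steps 2 and 3 gives \eqref{eq:final}, a contradiction. \qed

\subsection{Proof of Part (b)}

For $0<d\leq\tu-\tl$, let $\phi(d)$ and $\chi(d)$ be the minima of $t-A(y,t)$ and of $G(t)-G(y)$, respectively, over types with $t-y\geq d$. Both are positive and depend only on $G$ and $d$. Put $\gamma=\frac12\min\{d,\phi(d)\}$.

\head{Step 1:} \emph{If $\delta\geq3d$, every school earns at least $\gamma\chi(d)$.} Let any school deviate to $(\gamma,\R_+)$, and let $U,V,\Gamma$ refer to the continuation. By Lemma~\ref{lem:basic}(v), $\max\Gamma(e)\leq V(e)+\gamma$ for all $e$.

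Suppose $V(e)>0$ and $\Gamma(e)$ has extreme points $y<t$. The types in $(y,t)$ are then exactly the students who exert $e$. They are enrolled and earn at least $V(e)$. So $A(y,t)\geq t-\gamma$, which forces $t-y<d$.

By Lemma~\ref{lem:basic}(ii), a student with $V(e_s)>0$ therefore earns at most $\theta+d$. A student with $V(e_s)=0$ has payoff zero. By continuity, $U(\theta)\leq\theta^++d$ for all $\theta$. Hence $u=V(a)$ satisfies
\[
\tl-\gamma\leq u\leq U(t_0)+k\leq f_1+d+k\leq w+d.
\]
So $(u+d,u+2d)\subseteq[\tl,t_1]$.

Types in this interval exceed $\max\Gamma(a)$, so they exert some $e>a$, and they earn at most $\theta+d<u+3d$. At a rival $j$, by Lemma~\ref{lem:basic}(i) and \eqref{eq:gap}, such a type would earn
\[
f_j+V(e)\geq f_j+u+c(\theta,e)-c(\theta,a)>u+\delta\geq u+3d.
\]
So they all attend the deviator, which earns at least $\gamma\chi(d)$.

\head{Step 2:} \emph{Many schools.} Suppose there is a sequence of equilibria, possibly with different cost functions, in which all schools profit and $n\to\infty$. The poorest school earns at most $W^*/n$. By Step 1, $\delta\to0$. Since $\delta\geq\phi(t_1-t_0)$, also $t_1-t_0\to0$.

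The first part of \eqref{eq:reveal} gives $f_1\to0$. Since $\pi_1\leq f_1$, the second part gives $f_2\to0$. As $t_0<f_1\leq t_1$, we obtain $m=\Gb(t_0)\to\Gb(0)>0$.

On the other hand, \eqref{eq:reveal} gives $f_1m_1\geq f_2\Gb(f_2)$ and $f_2m_2\geq f_1\Gb(f_1)$. Multiplying these,
\[
m\geq2\sqrt{m_1m_2}\geq2\Gb(f_2)\longrightarrow2\Gb(0),
\]
a contradiction. \qed

\section{Proof of Proposition \ref{prop:beta}}

Choose $0<W<(1-\epsilon)/n$, and set
\[
f=(1-\epsilon)W,\qquad b=1-W,\qquad c(\theta,e)=\big(1+\epsilon W(1-\theta)\big)e.
\]
Then $W^2<f/n$, and $h=f+c(0,b)=1-\epsilon W^2<1$. Let $G$ be the Beta distribution with parameters $\kappa W$ and $\kappa(1-W)$, where $0<\kappa<1$. It is U-shaped and has mean $W=W^*$. As $\kappa\downarrow0$,
\[
\int_0^h\theta\,dG\leq\frac{\E[\theta(1-\theta)]}{1-h}=\frac{W(1-W)\kappa}{(1-h)(1+\kappa)}\longrightarrow0.
\]
Fix $\kappa$ small enough that
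\begin{equation}\label{eq:xi}
(1-b)W+\int_0^h\theta\,dG<\frac fn.
\end{equation}

\head{Step 1:} \emph{The path.} Every school offers $(f,\{0,b\})$. Students choose a school uniformly at random, exert no effort, and earn $W$. Firms believe $\theta=1$ at the standard $b$. Since $U$ is constant, $\Gamma(b)=\{1\}$, so this belief satisfies D1. No type gains from $b$, because $1-c(1,b)=W$. Each school earns $f/n$.

\head{Step 2:} \emph{Deviations.} A deviation to a fee of at most $f/n$ is unprofitable in any EPBE. Suppose the deviator charges more, so that all fees exceed $f/n$.

Add to the population a mass $nW/f$ of fictitious students of type $0$. Take an EPBE of the enlarged subgame, using Theorem~\ref{thm:exist} after rescaling. Wages total at most $W$, so enrollment is below $nW/f$. Some students stay out, so $U(0)=V(0)=0$ and $V(b)\leq c(0,b)$.

A non-deviator still offers $b$ at fee $f$. By parts (i) and (iii) of Lemma~\ref{lem:basic}, students with effort below $b$ have $\theta\leq f+V(b)\leq h$. Their fees total at most $\int_0^h\theta\,dG$. A student with effort at least $b$ and wage $\omega\leq1$ pays at most $\omega-b\leq(1-b)\omega$. The fees of these students total at most $(1-b)W$.

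By \eqref{eq:xi}, all schools together collect less than $f/n$. Enrollment is therefore below $1$, and a positive mass of positive types stays out. By monotonicity, type $0$ exerts no effort.

Students who enroll with zero effort receive $V(0)=0$. Move them out of school, and let firms believe $\theta=0\in\Gamma(0)$ at all zero-effort signals. This leaves $U$ unchanged and is still an EPBE. All fictitious students now stay out, so deleting them gives an EPBE of the true subgame. In it the deviator earns less than $f/n$. Theorem~\ref{thm:exist} supplies play in the remaining subgames. \qed

\medskip
To obtain an equilibrium in which every standard is used, take $t$ close to $1$ and redefine $b$ by $c(t,b)=A(t,1)-A(0,t)$. On the path, types above $t$ exert $b$ and the others enroll with zero effort. As $t\uparrow1$, we have $b\to1-W$ and $A(0,t)\to W>f$. So this play is an EPBE and \eqref{eq:xi} still holds, with $h=f+c(0,b)$. Step 2 applies unchanged.

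\section{Proofs of Propositions \ref{prop:fierce} and \ref{prop:two}}

\begin{proof}[Proof of Proposition \ref{prop:fierce}]
Let school 1 have the lowest fee.

(i) Suppose all schools profit. By Lemma~\ref{lem:basic}(v), full revelation at any fee below $\min\{f_1,\tl\}$ attracts everyone. So every school earns at least $\min\{f_1,\tl\}$. Total profit is at most $\E\theta<n\tl$, so $f_1<\tl$. Then $m_1=1$ and the other schools earn nothing, a contradiction.

(ii) Suppose the common fee is $f>0$. By Theorem~\ref{thm:free}, all schools profit, so $f\leq\tu$. Some school earns at most $fq(f)/n$. By Lemma~\ref{lem:basic}(v) and the hypothesis, it gains by undercutting with full revelation.

(iii) Suppose all schools are uninformative. Since $e^R(\tu)>0$, Theorem~\ref{thm:free} implies that all of them profit. Then $m_1<\sum_im_i\leq q(f_1)$, whereas Lemma~\ref{lem:secure} gives $\pi_1\geq f_1q(f_1)$, a contradiction.
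\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Write $e^R$ for $e^R(\theta_H)$, so that $c(\theta_L,e^R)=\theta_H-\theta_L^+$. Let $\Delta(e)=c(\theta_L,e)-c(\theta_H,e)$. Then $U^R(\theta_H)=\theta_L^++\Delta(e^R)$.

Suppose $\E\theta\geq U^R(\theta_H)$. Let all schools offer $(0,\{0,e^R\})$, and let students enroll uniformly with zero effort. With the belief $\theta_H$ at $e^R$, this is an EPBE. By Theorem~\ref{thm:free}, it is an equilibrium path.

Now suppose $\E\theta<U^R(\theta_H)$, and take an equilibrium in which some school earns zero. Then $U\geq U^R$.

If $U(\theta_L)>\theta_L^+$, every low type shares a signal with high types, at an effort $e$ with $\Gamma(e)=\Theta$. By Lemma~\ref{lem:basic}(i), there is only one such effort. The students who exert it include all low types, so their average wage is at most $\E\theta$. Hence $U(\theta_H)\leq V(e)\leq\E\theta<U^R(\theta_H)$, a contradiction.

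So $U(\theta_L)=\theta_L^+$. Any effort $e$ of a high type satisfies
\[
\Delta(e)\geq U(\theta_H)-U(\theta_L)\geq\Delta(e^R),
\]
so $e\geq e^R$. Since $U(\theta_H)\geq\theta_H-c(\theta_H,e^R)$, high types pay no fee, exert $e^R$, and earn $\theta_H$. Low types are then identified and earn $\theta_L^+$, so they pay no fee and exert no effort.
\end{proof}

\end{document}
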